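\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Cyclotomic Strongly Regular Graphs]
{Classification of Cyclotomic Strongly Regular Graphs with Subdifference Sets of Prime Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Schmidt--White conjecture for all cyclotomic strongly regular graphs whose subdifference set has prime order. Apart from one subfield family, there are exactly six such graphs. In particular, the conjecture holds over $\F_{p^f}$ for every prime $p$ and every $f\leq 9$.
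\end{abstract}

\maketitle

\section{Introduction}

An eigenvalue of a regular graph is \emph{restricted} if it occurs on the orthogonal complement of the all-one vector. A regular graph that is neither complete nor edgeless is \emph{strongly regular} (an srg) exactly when it has two restricted eigenvalues $r>s$; see \cite{bh}.

Let $q=p^f$ with $p$ prime, let $N>1$ divide $(q-1)/(p-1)$, and let $C_0$ be the subgroup of index $N$ in $\F_q^*$. In the Cayley graph $\Cay(\F_q,C_0)$, two field elements are joined when their difference lies in $C_0$. If this graph is strongly regular, it is called a \emph{cyclotomic srg}. Classifying these graphs is equivalent to classifying two-weight irreducible cyclic codes, and the expected answer is as follows.

\begin{conjecture}\label{conj}{\em (Schmidt and White \cite{sw})}
Every cyclotomic srg $\Cay(\F_q,C_0)$ is of one of three kinds.
\begin{enumerate}
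\item (subfield) $C_0\cup\{0\}$ is a subfield of $\F_q$.
\item (semi-primitive) $-1$ is a power of $p$ modulo $N$.
\item (sporadic) The triple $(N,p,f)$ is a column of Table I.
\end{enumerate}
\end{conjecture}

\begin{center}
\begin{tabular}{c|ccccccccccc}
\hline
$N$ & 11&19&35&37&43&67&107&133&163&323&499\\
$p$ & 3&5&3&7&11&17&3&5&41&3&5\\
$f$ & 5&9&12&9&7&33&53&18&81&144&249\\
$h$ & 1&1&2&1&1&1&3&2&1&4&3\\
\hline
\end{tabular}

\smallskip
{\bf Table I}
\end{center}

\smallskip
The integer $h\geq0$ in the last row is defined by
$$(r-s)^2=q/p^h.$$
A cyclotomic srg determines a difference set in $\Z_N$, called its \emph{subdifference set}, and $p^h$ is the order of that difference set (Lemma~\ref{param}). The case $h=0$ is the semi-primitive one. The next case, $h=1$, contains six of the eleven sporadic graphs.

The evidence for the conjecture is the following computation.

\begin{theorem}\label{search}{\em (\cite[Section 4]{sw})}
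Conjecture~\ref{conj} holds for $N\leq 10^5$.
\end{theorem}

Most further work assumes that the index $[\Z_N^*:\langle p\rangle]$ is small, so that the Gauss sums can be evaluated. Schmidt and White \cite{sw} treated index $2$ under the generalized Riemann hypothesis. For index $2$ and prime $N$, Aubry and Langevin \cite{al} removed this hypothesis at the cost of one possible exception. In another direction, Feng, Hollmann, Li and Xiang \cite{fhlx} verified the conjecture for codes with non-standard automorphism groups. The sporadic graphs are also the seeds of infinite families of srg, constructed by Feng and Xiang \cite{fx} in index $2$, by Ge, Xiang and Yuan \cite{gxy} in index $4$, and by Wu \cite{wu} and Momihara \cite{mom} in higher index. The computer search in \cite{gxy} produced two seeds, $(N,p,f)=(37,7,9)$ and $(13,3,3)$. Both have $h=1$.

In this paper we settle the case $h=1$. There is no restriction on $N$, $p$, $f$ or the index, and there are no undetermined exceptions.

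\begin{theorem}\label{main}
The cyclotomic srg with $h=1$ are the subfield graphs $\Cay(\F_{p^3},\F_p^*)$ and the six graphs with
$$(N,p,f)=(11,3,5),\ (19,5,9),\ (37,7,9),\ (43,11,7),\ (67,17,33),\ (163,41,81).$$
\end{theorem}

We deduce that Conjecture~\ref{conj} holds whenever $f\leq9$. We also deduce that the two sets of Batten and Dover \cite{bd} are the only nontrivial two-intersection sets in planes $\mathrm{PG}(2,p^3)$ that are orbits of subgroups of a Singer group. We do not prove the full conjecture, since the method does not settle $h\geq2$.

Theorem~\ref{main} follows from Theorem~\ref{search} and the next result on Gauss sums $g(\chi)$.

\begin{theorem}\label{gauss}
Let $f\geq5$ be odd, and let $N>10^5$ divide $(p^f-1)/(p-1)$. Then there is a nontrivial multiplicative character $\chi$ of $\F_{p^f}$, of order dividing $N$, such that $p^{(f-1)/2}$ does not divide $g(\chi)$.
\end{theorem}

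No Gauss sum is evaluated in the proof. In Section 2 we show that a counterexample makes the values $L(1,\psi)$ small on average, where $\psi$ runs over the odd Dirichlet characters modulo $N$ with $\psi(p)=1$. Such mean values, and their relation to class numbers, are studied by Louboutin and Munsch \cite{lm}. In Section 3 we use a lemma of Stark \cite{stark} to pass to an Euler product. In Section 4 we show that this product can be small only if $-\langle p\rangle$ contains many small prime powers, and that these would generate too large a subgroup of $\Z_N^*$. The treatment of large primes is modelled on Masley and Montgomery \cite{mm}. Counting fractions of small height in a subgroup is a familiar device; see \cite{bks}.

\section{Gauss sums and subdifference sets}

Fix a primitive element $\gamma$ of $\F_q$, and let $e$ be the canonical additive character of $\F_q$. The restricted eigenvalues of $\Cay(\F_q,C_0)$ are the Gauss periods
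$$\tau_a=\sum_{x\in C_0}e(\gamma^ax),\qquad a\in\Z_N.$$
They are rational integers because $\F_p^*\subseteq C_0$, and their sum is $-1$. For a nontrivial multiplicative character $\chi$ of order dividing $N$ we have
\begin{equation}\label{gs}
g(\chi)=\sum_{x\in\F_q^*}\chi(x)e(x)=\sum_{a\in\Z_N}\tau_a\chi(\gamma^a),\qquad |g(\chi)|^2=q.
\end{equation}
The first lemma is essentially in \cite{sw}. We prove it in the form that we need.

\begin{lemma}\label{param}
Suppose that $\Cay(\F_q,C_0)$ is strongly regular. Then $r-s=p^\theta$, where $h=f-2\theta\geq0$, and $p^\theta$ divides every Gauss sum in \eqref{gs}. The set $I=\{a:\tau_a=r\}$ is a difference set of order $p^h$ in $\Z_N$. If $h\geq1$, there is an integer $t$ with $2\leq t\leq p^h$ such that
$$N=\frac{p^ht^2-1}{t-1}>p^h(t+1),\qquad t\equiv\pm p^\theta\pmod N.$$
If in addition $\theta\leq h$, then $C_0=\F_{p^\theta}^*$.
\end{lemma}

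\begin{proof}
By \eqref{gs}, $g(\chi)=(r-s)\sum_{a\in I}\chi(\gamma^a)$. So the rational number $q/(r-s)^2$ is the squared absolute value of every nontrivial character sum of $I$. In particular it is an integer. This proves the assertions about $r-s$, $g(\chi)$ and $I$.

Put $\kappa=|I|$. Parseval's identity and $\sum_a\tau_a=-1$ give
$$\kappa(N-\kappa)=(N-1)p^h,\qquad \kappa p^\theta\equiv-1\pmod N.$$
Let $h\geq1$. As $p\nmid N$, one of $\kappa$ and $N-\kappa$ has the form $p^ht$. Then $N(t-1)=p^ht^2-1$. Hence $t\geq2$ and $N=p^h(t+1)+(p^h-1)/(t-1)$, which forces $t\leq p^h$. From $p^{h+\theta}t\equiv\pm1$ and $p^{h+2\theta}\equiv1$ we get $t\equiv\pm p^\theta\pmod N$. If $\theta\leq h$, then $t+p^\theta<N$. So $t=p^\theta$ and $|C_0|=p^\theta-1$.
\end{proof}

\emph{From here to the end of Section 4, we suppose that $(N,p,f)$ is a counterexample to Theorem~\ref{gauss}.} Write $H=\langle p\rangle\leq\Z_N^*$. Put $S(0)=0$, and for nonzero $j\in\Z_N$ put
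$$S(j)=\sum_{i=0}^{f-1}\Big(\Big\{\frac{p^ij}{N}\Big\}-\frac12\Big),$$
where $\{x\}$ is the fractional part of $x$. By Stickelberger's theorem \cite[Chapter 11]{bew}, the numbers $f/2+S(j)$ with $j\neq0$ are the valuations of the Gauss sums \eqref{gs} at a prime above $p$, normalized so that $p$ has valuation $1$. They are integers since $N$ divides $1+p+\cdots+p^{f-1}$. They are at least $(f-1)/2$ by assumption, and $S(-j)=-S(j)$. Therefore
\begin{equation}\label{half}
S(j)=\pm\tfrac12\qquad\text{for all }j\neq0.
\end{equation}

\begin{lemma}\label{free}
The order of $p$ modulo every prime $\ell\mid N$ is $f$. Consequently $\ell\equiv1\pmod{2f}$, $|H|=f$, $-1\notin H$, and $u-1$ is a unit of $\Z_N$ for all $u\in H\setminus\{1\}$.
\end{lemma}

\begin{proof}
Let $d$ be the order of $p$ modulo $\ell$. For $1\leq a<\ell$, equation \eqref{half} with $j=aN/\ell$ reads
$$\frac fd\sum_{i=0}^{d-1}\Big(2\Big\{\frac{p^ia}{\ell}\Big\}-1\Big)=\pm1.$$
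If $d>1$, the sum is an integer, so $d=f$. If $d=1$, then $f(2a-\ell)=\pm\ell$ for all $a$. Taking $a=\lfloor\ell/2\rfloor$ and then $a=1$ gives $f=\ell=3$, which is excluded. The other assertions follow because $f$ is odd.
\end{proof}

Let $X^-$ be the set of odd Dirichlet characters modulo $N$, primitive or not, that are trivial on $H$. We will use the notation
$$n=|X^-|=\frac{\phi(N)}{2f},\qquad G=\prod_{\psi\in X^-}|L(1,\psi)|^{1/n},$$
$$c(x)=\frac{\pi}{N}\sum_{u\in H}\cot\frac{\pi ux}{N}\qquad(0\neq x\in\Z_N).$$
Thus $2n$ is the index of $H$. The function $c$ is odd and $H$-invariant.

\begin{proposition}\label{upper}
We have $\sum_{x\neq0}c(x)^2<\pi^2$ and $G^2<\pi^2/(2f)$.
\end{proposition}

\begin{proof}
For $x\neq0$ one has $\sum_{j=1}^{N-1}(\frac jN-\frac12)e^{2\pi ijx/N}=-\frac i2\cot\frac{\pi x}{N}$. So the Fourier transform of $S$ at $x$ is $-iNc(x)/(2\pi)$. It vanishes at $0$. By Parseval's identity and \eqref{half},
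$$\sum_{x\neq0}c(x)^2=\frac{4\pi^2}{N}\sum_jS(j)^2=\pi^2\,\frac{N-1}{N}.$$
For $\psi\in X^-$, the partial fraction expansion of the cotangent gives
$$L(1,\psi)=\frac{\pi}{2N}\sum_{x\in\Z_N^*}\psi(x)\cot\frac{\pi x}{N}=\frac1{2f}\sum_{x\in\Z_N^*}\psi(x)c(x).$$
By the inequality of the means and orthogonality of characters,
$$G^2\leq\frac1n\sum_{\psi\in X^-}|L(1,\psi)|^2=\frac{1}{2f}\sum_{x\in\Z_N^*}c(x)^2<\frac{\pi^2}{2f}.\qedhere$$
\end{proof}

\begin{lemma}\label{five}
We have $f\geq7$.
\end{lemma}

\begin{proof}
Suppose that $f=5$. Let $1\leq x\leq5$ and $u\in H\setminus\{1\}$. Let $a$ and $a'$ be the absolutely least residues of $ux$ and $u^{-1}x$. By Lemma~\ref{free}, $a-x$ is a unit modulo $N$, so $N$ divides the positive integer $(a^5-x^5)/(a-x)$. For $|a|\leq16$ this integer is at most $(16^5-5^5)/11<10^5$. Hence $|a|\geq17$, and likewise $|a'|\geq17$. In particular $1,\ldots,5$ lie in distinct cosets of $\pm H$.

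Since $aa'\equiv x^2\pmod N$, we also have $|aa'|\geq N-25$. It follows that
$$\frac1{|a|}+\frac1{|a'|}\leq\frac1{17}+\frac{17}{N-25}<0.058995.$$
Now $|\frac\pi N\cot\frac{\pi a}N|\leq1/|a|$ and $\frac\pi N\cot\frac{\pi x}N>1/x-10^{-8}$. There are two pairs $\{u,u^{-1}\}$, so $c(x)>1/x-0.118$. Therefore
$$\sum_{x\neq0}c(x)^2\geq10\sum_{x=1}^5\Big(\frac1x-0.118\Big)^2>9.94>\pi^2.$$
This contradicts Proposition~\ref{upper}.
\end{proof}

By Lemmas~\ref{free} and~\ref{five}, every prime divisor of $N$ is at least $19$. Since $18>19^{0.98}$, we obtain
\begin{equation}\label{phi}
\phi(N)\geq N^{0.98}>79000.
\end{equation}

\section{Lower bounds for products of $L$-values}

Let $K$ be the subfield of $\Q(\zeta_N)$ fixed by $H$. It is imaginary of degree $2n$, and its absolute discriminant satisfies $d_K\leq N^{2n}$. Write $\psi^*$ for the primitive character inducing $\psi$. Then $\zeta_K(z)=\prod_\psi L(z,\psi^*)$, where $\psi$ runs over all characters modulo $N$ that are trivial on $H$. We need three known results.

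\begin{lemma}\label{starklem}{\em (\cite[Lemma 3 and its proof]{stark})}
The function $\zeta_K$ has at most one zero $\rho$, counted with multiplicity, with $|1-\rho|\leq1/(4\log d_K)$. Such a zero is real. For $1<\sigma<2$, the nontrivial zeros satisfy
$$\sum_\rho\operatorname{Re}\frac1{\sigma-\rho}\leq\frac1{\sigma-1}+\frac12\log d_K.$$
\end{lemma}

\begin{theorem}\label{ram}{\em (\cite{ramare})}
If $\psi$ is an even primitive character of conductor $m>1$, then $|L(1,\psi)|\leq\frac12\log m$.
\end{theorem}

\begin{theorem}\label{ck}{\em (\cite{ck})}
An imaginary abelian number field with relative class number one has conductor less than $10^5$.
\end{theorem}

For the rest of the proof, set
$$\delta=\frac1{24n\log N},\qquad\sigma=1+\delta.$$
Put $\varepsilon=1$ if $X^-$ contains no real character. Otherwise put
$$\varepsilon=\min\Big\{1,\ \frac{60n}{\sqrt N\log N}\Big\}.$$

Let $\psi$ be a nonprincipal character of modulus dividing $N$, and let $\xi\geq1-1/(32\log N)$ be real. Split the series for $L'(\xi,\psi)$ at $N$. Estimate the first part trivially and the second by partial summation, using the bound $N/2$ for character sums. This gives
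\begin{equation}\label{deriv}
|L'(\xi,\psi)|\leq e^{1/32}\big(\tfrac12\log^2N+e^{-1}+\tfrac12\log N\big)\leq0.6\log^2N.
\end{equation}

\begin{proposition}\label{shift}
If $n\geq4$, then
$$G^n\geq e^{-1.86}\,\varepsilon\prod_{\psi\in X^-}L(\sigma,\psi).$$
\end{proposition}

\begin{proof}
Let $m_\psi\geq19$ be the conductor of $\psi$, and put
$$\Lambda(z)=\prod_{\psi\in X^-}\Big(\frac{m_\psi}{\pi}\Big)^{z/2}\Gamma\Big(\frac{z+1}2\Big)L(z,\psi^*).$$
The Hadamard factorization \cite[Chapter 12]{dav} gives
$$\Big|\frac{\Lambda(1)}{\Lambda(\sigma)}\Big|=\prod_\rho\frac{|1-\rho|}{|\sigma-\rho|},$$
where $\rho$ runs over the zeros of $\Lambda$. These are among the nontrivial zeros of $\zeta_K$. There are two kinds of zeros to consider.

\smallskip
\noindent Case I. $|1-\rho|\geq3\delta$. Here $|\sigma-\rho|\leq\frac43|1-\rho|$, so
$$\log\frac{|\sigma-\rho|}{|1-\rho|}\leq\frac{|\sigma-\rho|^2-|1-\rho|^2}{2|1-\rho|^2}\leq\frac{\delta\operatorname{Re}(\sigma-\rho)}{|1-\rho|^2}\leq\frac{16\delta}9\operatorname{Re}\frac1{\sigma-\rho}.$$
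By Lemma~\ref{starklem}, the sum over these zeros is at most $\frac{16}9\cdot\frac{25}{24}<1.852$.

\smallskip
\noindent Case II. $|1-\rho|<3\delta$. Since $3\delta\leq1/(4\log d_K)$, there is at most one such zero, and it is real and simple. It therefore belongs to a real character $\psi\in X^-$. The field $\Q(\sqrt{-m_\psi})$ has class number at least $2$ unless $m_\psi\leq163$, by the Baker--Heegner--Stark theorem. In either case the class number formula gives $L(1,\psi^*)\geq2\pi/\sqrt N$. By \eqref{deriv} and the mean value theorem, $1-\rho\geq10/(\sqrt N\log^2N)$. Hence
$$\frac{1-\rho}{\sigma-\rho}\geq\frac{1-\rho}{4\delta}\geq\frac{60n}{\sqrt N\log N}\geq\varepsilon.$$

Each factor $(m_\psi/\pi)^{z/2}\Gamma(\frac{z+1}2)$ increases for $z\geq1$. We conclude that
$$\prod_{\psi\in X^-}\Big|\frac{L(1,\psi^*)}{L(\sigma,\psi^*)}\Big|\geq e^{-1.852}\varepsilon.$$
Finally, for real $z\geq1$ the logarithmic derivative of $L(z,\psi)/L(z,\psi^*)$ has absolute value at most $\sum_{\ell\mid N}\log\ell/(\ell-1)\leq\frac1{18}\log N$. So replacing every $\psi^*$ by $\psi$ changes the logarithm of the last product by at most $\frac1{18}n\delta\log N<0.003$.
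\end{proof}

This already excludes small index.

\begin{proposition}\label{index}
We have $n>140$.
\end{proposition}

\begin{proof}
If $N$ is composite, then $\phi(N)\geq(2f)^2$ by Lemma~\ref{free}. So $n\geq\sqrt{\phi(N)}>280$ by \eqref{phi}. Assume now that $N=2nf+1$ is prime.

The field $K$ is cyclic and its only roots of unity are $\pm1$. By the analytic class number formula \cite[Chapter 4]{wash} and Proposition~\ref{upper}, its relative class number is
$$2\Big(\frac{G\sqrt N}{2\pi}\Big)^n<2\Big(\frac N{8f}\Big)^{n/2}.$$
For $n\leq3$ this is less than $2$, contrary to Theorem~\ref{ck}.

Let $4\leq n\leq140$. There are $n-1$ nonprincipal even characters $\psi$ trivial on $H$. By Theorem~\ref{ram} and \eqref{deriv}, each satisfies
$$|L(\sigma,\psi)|\leq\Big(1+\frac1{20n}\Big)\frac{\log N}2.$$
Also $\zeta_K(\sigma)\geq1$ and $\zeta(\sigma)\leq1+1/\delta\leq24.03\,n\log N$. Proposition~\ref{shift} now gives
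$$G^n\geq\frac{e^{-1.91}\varepsilon}{24.03\,n\log N}\Big(\frac2{\log N}\Big)^{n-1}\geq\frac{\varepsilon}{326n}\Big(\frac2{\log N}\Big)^n.$$
As $G^2<\pi^2n/(N-1)$, we obtain
\begin{equation}\label{small}
n\Big(\frac{326n}{\varepsilon}\Big)^{2/n}>\frac{4(N-1)}{\pi^2\log^2N}>305.
\end{equation}

For fixed $Y>1$, the function $nY^{2/n}$ is convex in $n$. If $\varepsilon=1$, the left side of \eqref{small} is at most $2n\cdot326^{2/n}$. This is less than $305$ at $n=4$ and at $n=140$, hence throughout the range.

If $\varepsilon<1$, the quadratic character modulo $N$ is odd, so $n$ is odd and $n\geq5$. The left side of \eqref{small} is then at most $\max\{5Y^{2/5},\,140Y^{1/70}\}$ with $Y=5.44\sqrt N\log N$. This maximum is less than $262$ at $N=10^5$, and its ratio to the middle term of \eqref{small} decreases as $N$ grows. So \eqref{small} fails in both cases.
\end{proof}

\section{Small primes and the divisibility of Gauss sums}

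We now estimate the Euler product in Proposition~\ref{shift}. The sum $\sum_{\psi\in X^-}\psi(a)$ equals $n$ for $a\in H$, equals $-n$ for $a\in-H$, and vanishes otherwise. For a prime $\ell\nmid N$, let $k$ be the least positive integer with $\ell^k\in\pm H$. The contribution of $\ell$ to $\frac1n\log\prod_{\psi\in X^-}L(\sigma,\psi)$ is positive if $\ell^k\in H$. It equals $-\frac1k\log(1+\ell^{-k\sigma})$ if $\ell^k\in-H$.

Let $\cP$ be the set of these prime powers $a=\ell^k$ that lie in $-H$. Its elements are pairwise coprime, and at most $f$ of them are less than $N$. Define
$$w(a)=\frac1k\log\Big(1+\frac1a\Big),\qquad
W_1=\sum_{\substack{a\in\cP\\a\leq223}}w(a),\qquad
W_2=\sum_{\substack{a\in\cP,\ \gcd(a,6)=1\\223<a<N}}w(a).$$

\begin{lemma}\label{euler}
We have
\begin{equation}\label{key}
\frac12\log\frac{2f}{\pi^2}<W_1+W_2+E,
\end{equation}
where $E=\min\{0.005+f/2000,\ 0.071+0.012\log f\}$.
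\end{lemma}

\begin{proof}
We bound the contribution of the elements of $\cP$ omitted from $W_1$ and $W_2$. The powers of $2$ and $3$ above $223$ contribute at most $\frac1{8\cdot256}+\frac1{5\cdot243}<0.0014$. The proper prime powers above $N$ contribute at most
$$\frac{\sqrt N}{2N}+\sum_{\ell>\sqrt N}\frac1{2\ell^2}<0.0032.$$
The primes in $(N,2N]$ contribute at most $f/N\leq1/(2n)$.

By the Brun--Titchmarsh inequality \cite{mv}, for $x>N$ a reduced class modulo $N$ contains at most $2x/(\phi(N)\log(x/N))$ primes up to $x$. So $-H$ contains at most $x/(n\log(x/N))$ of them. By partial summation, the primes above $2N$ contribute at most
$$\frac\sigma n\int_{2N}^\infty\frac{dx}{x^\sigma\log(x/N)}\leq\frac\sigma n\int_{\log2}^\infty e^{-\delta y}\frac{dy}y\leq\frac\sigma n\Big(\log\frac1\delta+0.59\Big).$$

Since $n<N/14$, we have
$$\frac1{\delta\varepsilon}\leq\max\{24n\log N,\ 0.4\sqrt N\log^2N\}\leq N^{1.3}.$$
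Also $\sigma(1.86+0.5+0.59+1.3\log N)\leq1.6\log N$. Propositions~\ref{upper} and~\ref{shift} therefore give
$$\frac12\log\frac{2f}{\pi^2}<\log\frac1G\leq W_1+W_2+0.005+\frac{1.6\log N}n.$$
By \eqref{phi}, the last term is at most $3.2fN^{-0.98}\log N\leq f/2000$. By \eqref{phi} and Proposition~\ref{index}, it is also at most $1.633\log(2nf)/n\leq0.066+0.012\log f$.
\end{proof}

The next lemma uses the fact that $\pm H$ is a group of order only $2f$.

\begin{lemma}\label{count}
The following estimates hold.
\begin{enumerate}
\item $W_2\leq\frac13\log(1+f/74)$.
\item $W_1\leq0.072\sqrt{f+65}$ and $W_1\leq0.64+0.03\sqrt{f+65}$.
\item $W_1\leq\log\frac87$ if $f=7$, and $W_1\leq f/45$ if $f\geq9$.
\item $W_1+W_2\leq\log(1.5\log f)$ if $f\geq701$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $j$-th integer above $223$ that is coprime to $6$ is at least $223+3j$. Hence $W_2\leq\sum_{j=1}^f1/(223+3j)\leq\frac13\log(1+f/74)$.

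(2) Let $\cP_1=\cP\cap[2,223]$. For $a\in\cP_1$ let $m_a$ be the largest integer with $a^{m_a}\leq223$, and put $M=\sum_{a\in\cP_1}m_a$. Consider the distinct positive rationals
$$1,\qquad a^{\pm i},\qquad a^i/b^j\qquad(a,b\in\cP_1,\ a\neq b,\ 1\leq i\leq m_a,\ 1\leq j\leq m_b).$$
They all reduce to elements of $\pm H$. Their numerators and denominators are at most $223$, and $2\cdot223^2<N$. So no two are congruent modulo $N$, even up to sign. Counting them gives
\begin{equation}\label{frac}
1+2M+M^2-\sum_{a\in\cP_1}m_a^2\leq f.
\end{equation}

The set $\cP_1$ contains at most one power of each prime. For powers of $2,3,5,7,11,13$ we have $m_a\leq7,4,3,2,2,2$ respectively, and $m_a=1$ otherwise. Thus $\sum m_a(m_a-1)\leq66$, and \eqref{frac} gives $M\leq\sqrt{f+65}$.

By inspection $w(a)\leq0.072\,m_a$, the extreme case being $a=3$. So $W_1\leq0.072M$. The difference $w(a)-0.03\,m_a$ is positive only for $a=4$, where it is smaller than for $a=2$, and for the primes $a\leq31$. For these primes, in increasing order, it is at most
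$$0.196,\ 0.168,\ 0.093,\ 0.074,\ 0.0271,\ 0.0142,\ 0.0272,\ 0.0213,\ 0.0126,\ 0.004,\ 0.002.$$
These numbers add up to less than $0.64$. Hence $W_1\leq0.64+0.03M$.

(3) Suppose first that $|\cP_1|\geq2$. Then $M^2-\sum m_a^2\geq2(M-1)$, so $M\leq(f+1)/4$ by \eqref{frac}. For $f\geq9$ this gives $W_1\leq0.018(f+1)\leq f/45$. For $f=7$ it shows that $\cP_1$ consists of two numbers, both at least $16$. Then $W_1\leq\frac18<\log\frac87$.

Suppose next that $\cP_1=\{a\}$. Since $-a\in H\setminus\{1\}$, Lemma~\ref{free} shows that $N$ divides $(a^f+1)/(a+1)$. Hence $a^{f-1}>10^5$. If $f=7$, then $a\geq7$, as required. If $a=2$ then $f\geq19$, and if $a=3$ then $f\geq13$. In both cases $w(a)\leq f/45$. If $a\geq4$, then $w(a)\leq\log\frac65<9/45$. The case $\cP_1=\emptyset$ is trivial.

(4) The sum $W_1+W_2$ is at most $\sum\log(1+1/\ell)$ taken over the first $f$ primes. By \cite[(3.13), (3.30)]{rs}, the $f$-th prime is less than $f(\log f+\log\log f)\leq f^{4/3}$, and
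$$\prod_{\ell\leq x}\Big(1-\frac1\ell\Big)^{-1}<1.7811\Big(1+\frac1{\log^2x}\Big)\log x\qquad(x>1).$$
Take $x=f^{4/3}$ and multiply by $\prod_{\ell\leq x}(1-\ell^{-2})\leq\prod_{\ell\leq13}(1-\ell^{-2})<0.6181$. This gives $\prod_{\ell\leq x}(1+1/\ell)\leq1.5\log f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauss}]
Let $T(f)$ denote the left side of \eqref{key}. We show that \eqref{key} fails for every odd $f\geq7$. Put
$$B_1=\tfrac13\log(1+\tfrac f{74})+0.005+\tfrac f{2000},\qquad B_2=\tfrac13\log(1+\tfrac f{74})+0.071+0.012\log f.$$
For $f\leq699$, Lemma~\ref{count} bounds the right side of \eqref{key} by the function $U(f)$ in Table II. The last two columns give the values at the ends of each range, rounded up for $U$ and down for $T$.

\begin{center}
\begin{tabular}{cccc}
\hline
range of $f$ & $U(f)$ & $U$ at the ends & $T$ at the ends\\
\hline
$7$ & $\log\frac87+B_1$ & $0.173$ & $0.174$\\
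$[9,29]$ & $f/45+B_1$ & $0.248,\ 0.775$ & $0.300,\ 0.885$\\
$[31,199]$ & $0.072\sqrt{f+65}+B_1$ & $0.843,\ 1.710$ & $0.918,\ 1.848$\\
$[201,699]$ & $0.64+0.03\sqrt{f+65}+B_2$ & $1.702,\ 2.401$ & $1.853,\ 2.476$\\
\hline
\end{tabular}

\smallskip
{\bf Table II}
\end{center}

\smallskip
In each row $U$ is a convex function of $\log f$, while $T$ is linear in $\log f$. So $U<T$ on the whole range.

For $f\geq701$ take $U(f)=\log(1.5\log f)+0.071+0.012\log f$. Then $U(701)<2.436<2.478<T(701)$, and $T-U$ is increasing. Thus \eqref{key} fails in all cases, and no counterexample exists.
\end{proof}

\section{Classification of cyclotomic strongly regular graphs}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Cay(\F_q,C_0)$ be strongly regular with $h=1$. Then $f=2\theta+1$, and $f\geq3$ because $N>1$. If $f=3$, then $\theta=h$, and Lemma~\ref{param} gives $C_0=\F_p^*$.

Let $f\geq5$. By Lemma~\ref{param}, $p^{(f-1)/2}$ divides all the Gauss sums \eqref{gs}. So $N\leq10^5$ by Theorem~\ref{gauss}, and Theorem~\ref{search} applies. The graph is not a subfield graph, since $\theta$ would then divide $f=2\theta+1$. It is not semi-primitive, since $N$ is odd and $p$ has odd order modulo $N$. Hence it is one of the six graphs in Table I with $h=1$.

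Conversely, these six graphs are strongly regular \cite{sw}. The graph $\Cay(\F_{p^3},\F_p^*)$ has $r=p-1$ and $s=-1$, so it has $h=1$ as well.
\end{proof}

\begin{corollary}\label{nine}
Conjecture~\ref{conj} holds for every prime $p$ and every $f\leq9$.
\end{corollary}

\begin{proof}
If $h=0$, then $|I|\in\{1,N-1\}$, so all but one of the Gauss periods are equal. This is the semi-primitive case \cite{bmw}. If $h=1$, apply Theorem~\ref{main}. If $h\geq2$ and the graph is not a subfield graph, then $\theta>h$ by Lemma~\ref{param}. Since $f=2\theta+h\leq9$, we must have $h=2$ and $\theta=3$.

In that case $p^3\mp t=aN$ for some integer $a\geq1$. From $N>p^2(t+1)$ and $t\leq p^2$ we get $a(t+1)\leq p$. Multiplying by $t-1$ gives
$$(t-1)(p^3\mp t)=a(p^2t^2-1),$$
so $a\equiv\pm t(t-1)\pmod{p^2}$. Since $a+t(t-1)<p^2$, the upper sign holds and $a=t(t-1)$. The displayed equation becomes $p=t^3$, which is impossible.
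\end{proof}

\begin{corollary}
Let $\mathcal O$ be a point orbit of a nontrivial proper subgroup of index $N$ in a cyclic Singer group of $\mathrm{PG}(2,p^3)$, where $p$ is prime. Then $\mathcal O$ has exactly two intersection numbers with lines if and only if $(p,N)=(5,19)$ or $(7,37)$.
\end{corollary}

\begin{proof}
Identify the points with $\F_{p^9}^*/\F_{p^3}^*$. We may take $\mathcal O=C_0/\F_{p^3}^*$. If the line $\mathrm{Tr}_{p^9/p^3}(\gamma^ax)=0$ meets $\mathcal O$ in $i_a$ points, then $\tau_a=p^3i_a-|\mathcal O|$. So $\mathcal O$ has two intersection numbers exactly when $\Cay(\F_{p^9},C_0)$ is strongly regular.

No field lies strictly between $\F_{p^3}$ and $\F_{p^9}$, and the semi-primitive case does not occur in odd degree. Corollary~\ref{nine} leaves the two columns of Table I with $f=9$. In both of them $N$ divides $p^6+p^3+1$, and the orbits are the sets found in \cite{bd}.
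\end{proof}

\end{document}
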